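\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[Theo]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oh}{\widehat{\mathscr{O}}}
\newcommand{\Ob}{\widehat{\mathscr{O}}^{\flat+}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OKb}{\mathcal{O}_{K^\flat}}
\newcommand{\la}{\text{-}\mathrm{la}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Spa}{Spa}
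\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}

\title{Local analyticity in towers of rigid spaces, without Sen theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ and $H$ be compact $p$-adic Lie groups. Dospinescu and Rodr\'iguez Camargo proved that, in the cohomology of period sheaves on an $H$-equivariant $G$-torsor over a smooth qcqs rigid space, the $G$-locally analytic vectors are $H$-locally analytic. We give a short proof of this theorem, which also applies to singular spaces. Geometric Sen theory is replaced by one identity on the perfectoid circle. It shows that an automorphism close to the identity acts almost trivially on the cohomology of the tilted integral structure sheaf.
\end{abstract}

\maketitle
\tableofcontents

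\section{Introduction}

The aim of this note is to give a short proof of the main theorem of \cite{DRC}, which compares the locally analytic vectors of two $p$-adic Lie groups acting on a tower of rigid spaces.

The basic example is the Lubin--Tate space at infinite level. It carries commuting actions of $\mathrm{GL}_n(F)$ and of the unit group of a division algebra, and its quotient by a compact open subgroup of either group is a rigid space. For $\mathrm{GL}_2$, Pan showed by a computation with power series that the two groups have the same locally analytic functions \cite[Corollary 5.3.9]{Pan}. Dospinescu and Rodr\'iguez Camargo extended this to all dual pairs of local Shimura varieties. They deduced it from a theorem on general towers, in which one group is the Galois group of the tower and the other one acts on the base. Their proof goes through toric charts of the base and the estimates of geometric Sen theory \cite{RC}. Neither is visible in the statement, and so one may ask:

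\begin{question}
Can the theorem be proved without studying the local structure of the base?
\end{question}

We show that it can. The only space on which we compute is the unit circle.

\subsubsection*{Equivariant towers}
Let $K$ be a perfectoid field containing $\Q_p(\mu_{p^\infty})$ and let $\varpi\in K^\flat$ be a pseudo-uniformizer. For an affinoid perfectoid $S=\Spa(R,R^+)$ over $K$, put $\Oh(S)=R$ and $\Ob(S)=R^{\flat+}$. If $I=[s,r]\subset(0,\infty)$ has rational endpoints, let $\B_I(S)$ be the ring of functions on the rational subset
\[
\{|p|^r\le|[\varpi]|\le|p|^s\neq0\}\subset\Spa W(R^{\flat+}).
\]

\begin{Theo}[Theorem \ref{main}]\label{introMain}
Let $G,H$ be compact $p$-adic Lie groups, $X$ a qcqs rigid space over $K$ with a continuous action of $H$, and $\widetilde X\to X$ an $H$-equivariant pro\'etale $G$-torsor. For $\B=\Oh$ and for $\B=\B_I$, the natural map
\[
R\Gamma_v(\widetilde X,\B)^{R(G\times H)\la}\longrightarrow R\Gamma_v(\widetilde X,\B)^{RG\la}
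\]
is an equivalence of solid $G\times H$-representations.
\end{Theo}

For smooth $X$ this is \cite[Theorem 1.3]{DRC}. Theorem \ref{main} also contains all parts of the more detailed \cite[Theorem 3.0.1]{DRC}. The application to local Shimura varieties follows at once:

\begin{Coro}[Corollary \ref{shimura}]
On a basic local Shimura variety at infinite level, the groups of the two dual towers have the same derived locally analytic vectors in the cohomology of $\Oh$ and of $\B_I$ over any qcqs open subspace.
\end{Coro}

\subsubsection*{Automorphisms close to the identity}
The geometry in our proof is contained in the following statement, in which no tower appears.

\begin{Theo}[Theorem \ref{rigidity}]\label{introRigidity}
If a compact $p$-adic Lie group $H$ acts continuously on a qcqs rigid space $X$ over $K$, then some open subgroup of $H$ acts almost trivially on $H^*_v(X,\Ob)$.
\end{Theo}

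Here is the argument. Let $\T$ be the unit circle, $\T_\infty\to\T$ its perfectoid $\Z_p(1)$-cover, and $\gamma$ a generator of $\Z_p(1)$. Let $h$ be an automorphism of an affinoid $X$, close to the identity. Interpolating the iterates of $h$ gives a map $X\times\T\to X$, whose pullback $a$ to $X\times\T_\infty$ restricts to $\mathrm{id}$ and to $h$ at two points $e_1,e_u$ of $\T_\infty$. An explicit operator $\sigma$ satisfies $e_u^*-e_1^*=\sigma(\gamma^*-1)$. Since $a$ is invariant under $\gamma$, we get
\[
h^*-1=(e_u^*-e_1^*)\,a^*=\sigma(\gamma^*-1)\,a^*=0 .
\]
Theorem \ref{introMain} follows by reduction modulo powers of $p$, using a criterion for the local analyticity of a complex of Banach representations (Proposition \ref{criterion}).

\subsubsection*{Relation to earlier work}
We keep the outer frame of \cite{DRC}: one trivializes the coefficients modulo $p$ on a finite cover, and one detects local analyticity on a reduction, up to a bounded error. Proposition \ref{criterion} is a variant of \cite[Proposition 3.4.1]{RR2} and \cite[Proposition 2.3.5]{DRC}. Like the latter, it is proved by comparison with trivial representations, but its hypothesis involves only cohomology groups. Lemma \ref{approx} is an elementary case of a lemma of Bhatt, recalled in \cite[Lemma 2.3.6]{DRC}.

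Several ingredients of \cite{DRC} are no longer needed: toric charts, geometric Sen theory, the lifting of the action to toric covers, the determination of the integrally closed sheaves $\B_I^+$, the d\'ecalage functor, and six functor formalisms. Beyond the foundations of diamonds and of solid representations, we use the almost acyclicity of $\Ob$ on affinoid perfectoids and Lazard's resolution. Both are also used in \cite{DRC}, and no result of that paper is assumed here.

The interpolation of iterates is due to Bell and Poonen, and we use Poonen's formula \cite{Poo}. Decomposing functions on $\T_\infty$ into eigenvectors of $\gamma$ is a classical device of Tate and Faltings; see \cite{BMS}. Theorem \ref{introRigidity} is in the spirit of Berkovich's continuity theorem for vanishing cycles \cite{Ber} and of the crystallinity theorems of Hahn, Levy and Senger \cite{HLS}, but we know no reference for it. Finally, analytic prismatization \cite{ALRS} gives a geometric meaning to decompletion by locally analytic vectors. It goes much further than this note, and its comparison theorem again relies on toric charts and Sen theory.

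\subsection*{Outline of the paper}
Section \ref{sPrelim} constructs lattices in the period sheaves and proves the criterion for local analyticity. Section \ref{sRigidity} proves Theorem \ref{introRigidity}. The two are combined in Section \ref{sTowers}, and Section \ref{sShimura} treats local Shimura varieties.

\subsection*{Conventions}
All spaces and their products are over $K$, and a rigid space is often identified with its diamond. We write $C(\Sigma,M)$ for the continuous maps from $\Sigma$ to $M$. An action of a profinite group $H$ by $K$-automorphisms of a rigid space $X$ is \emph{continuous} if it extends to an action of the $v$-sheaf $\underline H$ on $X^\lozenge$. Continuity in the sense of \cite[\S2]{SchLT} implies this. In a $p$-adic Lie group, the set of $p^m$-th powers of the elements of an open subgroup contains an open subgroup \cite{DDMS}; we use this without comment.

\section{Preliminaries}\label{sPrelim}

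After some linear algebra in \S\ref{ssLinear}, we describe the period sheaves modulo $p$ in \S\ref{ssPeriod}. In \S\ref{ssSolid} we list the formal properties of solid representations that we need, and in \S\ref{ssCriterion} we prove the criterion.

\subsection{Lattices and almost zero maps}\label{ssLinear}

A \emph{lattice} is a $p$-adically complete, torsion-free $\Z_p$-module. An action of a profinite group on a lattice $M$ is continuous if every $M/p^k$ is a smooth representation.

\begin{lemma}\label{approx}
Let $(M,\partial)$ be a complex of lattices and let $e\ge0$. If $p^e$ kills $H^*(M/p^{e+1})$, then $p^e$ kills $H^*(M)$.
\end{lemma}

\begin{proof}
For a cocycle $z_0$ we can write $p^ez_0=\partial y_0+p^{e+1}z_1$, and $z_1$ is a cocycle because $M$ has no torsion. Repeating this gives $p^ez_0=\partial(\sum_jp^jy_j)$.
\end{proof}

If $D$ is a complex of torsion-free modules over a valuation ring and $M$ is any module, there is the natural universal coefficient sequence
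\begin{equation}\label{uct}
0\to H^i(D)\otimes M\to H^i(D\otimes M)\to\Tor_1(H^{i+1}(D),M)\to0 .
\end{equation}

A $W(\OKb)$-module, for instance an $\OKb$-module, is \emph{almost zero} if it is killed by $[\varpi^{1/p^m}]$ for all $m$. A map is almost zero if its image is, and $h$ acts \emph{almost trivially} if $h-1$ is almost zero. By \emph{d\'evissage} we mean the following remark. Let $\phi$ be an endomorphism of an exact sequence $M'\to M\to M''$. If $\phi^i$ is almost zero on $M'$ and $\phi^j$ is almost zero on $M''$, then $\phi^{i+j}$ is almost zero on $M$.

\subsection{Lattices in period sheaves}\label{ssPeriod}

The presheaf $\Ob$ is a $v$-sheaf, and its higher cohomology on affinoid perfectoids is almost zero \cite[Theorem 8.7, Proposition 8.8]{Sch}. Hence a hypercover $S_\bullet\to Y$ by affinoid perfectoids gives a natural almost isomorphism
\begin{equation}\label{hyper}
H^*(\Ob(S_\bullet))\longrightarrow H^*_v(Y,\Ob).
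\end{equation}

Fix $\B=\Oh$ or $\B=\B_{[s,r]}$. In the first case put $L=\OK$, viewed as a quotient of $W(\OKb)$. In the second case choose $n\ge1$ with $ns,nr\in\Z$, and put
\[
L=W(\OKb)\Big[\frac{p^{nr}}{[\varpi]^n},\frac{[\varpi]^n}{p^{ns}}\Big]\subset W(\OKb)\Big[\frac1{p[\varpi]}\Big].
\]
In both cases $L$ has no $p$-torsion, $[\varpi]$ is nilpotent in $L/p$, and $[\varpi]$ divides some power $p^c$ in $L$. We fix such a $c$. Thus \emph{almost zero $L$-modules are killed by $p^c$}. For an affinoid perfectoid $S=\Spa(R,R^+)$, let $\A(S)$ be the $p$-adic completion of $W(R^{\flat+})\otimes_{W(\OKb)}L$.

\begin{lemma}\label{lattice}
The following hold, functorially in $S$.
\begin{enumerate}
\item $\A(S)$ is a lattice, $\A(S)[1/p]=\B(S)$ as Banach spaces, and $\A(S)/p=\Ob(S)\otimes_{\OKb}L/p$.
\item $\A(S\times\underline\Sigma)=C(\Sigma,\A(S))$ for every profinite set $\Sigma$.
\item $\B$ is a $v$-sheaf without higher cohomology on $S$.
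\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula modulo $p$ is clear. Since $R^{\flat+}$ is flat over the valuation ring $\OKb$,
\[
\Tor_1^{W(\OKb)}(W(R^{\flat+}),L/p)=\Tor_1^{\OKb}(R^{\flat+},L/p)=0 .
\]
So $W(R^{\flat+})\otimes L$ has no $p$-torsion. For $\B=\Oh$ this ring is $R^+$. For $\B=\B_{[s,r]}$ it therefore embeds in $W(R^{\flat+})[\frac1{p[\varpi]}]$, with image the $W(R^{\flat+})$-algebra generated by the two fractions above. Its completion is a ring of definition of $\B(S)$, by the definition of a rational localization.

(2) Write $\Sigma=\varprojlim\Sigma_i$ with $\Sigma_i$ finite. Both sides are lattices receiving a map from $\varinjlim\A(S\times\Sigma_i)$. These maps are bijective modulo $p$ by (1), because $\Ob(S\times\underline\Sigma)=C(\Sigma,R^{\flat+})$ and a power of $\varpi$ kills $L/p$.

(3) Consider a $v$-cover of affinoid perfectoids. Its augmented \v Cech complex for $\Ob$ is almost exact. By (1), \eqref{uct} and d\'evissage, so is the one for $\A/p^{c+1}$. By Lemma \ref{approx}, the one for $\B$ is exact.
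\end{proof}

\subsection{Recollections on solid representations}\label{ssSolid}

Let $H$ be a compact $p$-adic Lie group. A \emph{solid representation} of $H$ is an object $M$ of the derived category of solid $\Q_{p,\square}[H]$-modules. Tensor products of such objects are solid and derived. One sets
\[
M^{RH\la}=R\Gamma(H,C^{\mathrm{la}}(H,\Q_p)\otimes M),
\]
and $M$ is \emph{locally analytic} if $M^{RH\la}\to M$ is an equivalence. We use the following basic facts from \cite[\S\S3--5]{RR1} and \cite[Theorem A and \S3]{RR2}.

\begin{itemize}
\item[(S1)] An exact complex of Banach spaces is exact as a complex of solid spaces. Banach spaces are flat, and their solid tensor product is the completed one. On Banach representations, $R\Gamma(H,-)$ is computed by continuous cochains.
\item[(S2)] Locally analytic objects form a stable subcategory, closed under colimits and retracts, which contains the classical locally analytic Banach representations. Local analyticity can be tested on cohomology groups, and on an open subgroup. In particular, a complex of locally analytic Banach representations is locally analytic.
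\item[(S3)] The functor $R\Gamma(H,-)$ commutes with colimits and with tensoring by trivial representations. The space $C^{\mathrm{la}}(H,\Q_p)$ is a filtered colimit of locally analytic Banach representations, and $C^{\mathrm{la}}(G\times H,\Q_p)=C^{\mathrm{la}}(G,\Q_p)\otimes C^{\mathrm{la}}(H,\Q_p)$. Hence $M^{R(G\times H)\la}=(M^{RG\la})^{RH\la}$ for a solid representation $M$ of $G\times H$.
\end{itemize}

\subsection{A criterion for local analyticity}\label{ssCriterion}

\begin{proposition}\label{criterion}
Let $N$ be a bounded below complex of lattices with a continuous action of a compact $p$-adic Lie group $H$, and let $c\ge0$ be an integer. Suppose that for every $k$, some open subgroup of $H$ acts trivially on $p^cH^*(N/p^k)$. Then the solid representation $N[1/p]$ is locally analytic.
\end{proposition}

We first recall Lazard's resolution. Let $d=\dim H$. Call $H$ \emph{small} if $H=H_0^{p^n}$ with $H_0$ uniform and $n\ge2$. Every $p$-adic Lie group has arbitrarily small open subgroups of this form \cite{DDMS}. Let $H$ be small, and give the elements of $H^{p^m}\smallsetminus H^{p^{m+1}}$ the valuation $m+2$. Then $H$ is a $p$-valued group with abelian graded Lie algebra, and it has an ordered basis $h_1,\dots,h_d$ of valuation $2$. Put $\Lambda=\Z_p[[H]]$. By \cite[III.2.3.3, V.2.1.1, V.2.2]{Laz} (see \cite[\S2]{HKN} for the terminology) we have:

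\begin{itemize}
\item[(L1)] The topology of $\Lambda$ is defined by a valuation $w$ with $w(p)=1$ and $w(h-1)\ge2$ for $h\in H$. The ring $\gr\Lambda$ is polynomial over $\F_p$ in the symbols of $p,h_1-1,\dots,h_d-1$.
\item[(L2)] The Koszul complex of the last $d$ symbols lifts to a resolution
\[
0\to P_d\to\dots\to P_0=\Lambda\to\Z_p\to0
\]
which is exact on each step of the filtration. Here $P_i$ is a filtered free $\Lambda$-module on $\binom di$ generators of valuation $2i$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{criterion}]
Put $e=(d+1)(c+4)$ and $k=e+1$. By (S2) we may assume that $H$ is small and acts trivially on $p^cH^*(N/p^k)$.

\textit{Step 1. A lattice of analytic functions.} Set
\[
\Lambda^\circ=\{\lambda\in\Lambda[1/p]: w(\lambda)\ge0\},\qquad E=\Hom_{\Z_p}(\Lambda^\circ,\Z_p).
\]
The lattice $E$ is a $\Lambda^\circ$-bimodule. By (L1), the actions of $H$ on $E$ by left and by right translation are continuous, and trivial modulo $p^2$. Restriction to $H$ gives a map $E\to C(H,\Z_p)$, and the augmentation is an element $\mathbf 1\in E$ which restricts to the constant function $1$.

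Let $M$ be a lattice with a continuous action of $H$, or a smooth $\Z/p^k[H]$-module. Define
\[
\Phi(M)=\Hom_\Lambda(P_\bullet,E\widehat\otimes M),
\]
where $H$ acts diagonally on $E\widehat\otimes M$, through right translation on $E$. Evaluation at $1\in H$, in degree $0$, is a map of complexes $\ev\colon\Phi(M)\to M$. Let $Q(M)$ be its kernel, a complex in degrees $[0,d]$. Since $\ev(\mathbf 1)=1$, we have
\begin{equation}\label{Qtensor}
Q(M)=Q(\Z_p)\widehat\otimes M
\end{equation}
as graded modules, and as complexes if $H$ acts trivially on $M$. In particular $Q$ preserves lattices, commutes with reduction modulo $p^k$, and is exact on smooth $\Z/p^k[H]$-modules. We extend $\Phi$ and $Q$ to complexes by totalization.

\textit{Step 2. The cohomology of $Q(\Z_p)$ is killed by $p^2$.} The elements of valuation $\ge0$ in $P_i[1/p]$ form the module
\[
P_i^\circ=\textstyle\bigcup_mp^{-m}\mathrm{Fil}^mP_i=p^{-2i}\Lambda^\circ\otimes_\Lambda P_i .
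\]
By (L2), $P_\bullet^\circ$ is a resolution of $\Z_p$. It stays exact under $\Hom_{\Z_p}(-,\Z_p)$, because $\Ext^1_{\Z_p}(-,\Z_p)$ vanishes on torsion-free modules. As $\Hom_{\Z_p}(P_i^\circ,\Z_p)=p^{2i}\Hom_\Lambda(P_i,E)$, this means that
\[
0\to\Z_p\mathbf 1\to\Phi^0(\Z_p)\to p^2\Phi^1(\Z_p)\to p^4\Phi^2(\Z_p)\to\cdots
\]
is exact. So $H^0(Q(\Z_p))=0$. If $z$ is a cocycle of degree $i>0$, then $p^{2i}z=\partial(p^{2i-2}y)$ for some $y\in\Phi^{i-1}(\Z_p)$, that is, $p^2z=\partial y$. The claim follows, since $\Phi(\Z_p)=\Z_p\mathbf 1\oplus Q(\Z_p)$.

\textit{Step 3. The complex $Q(N)[1/p]$ is exact.} Let $M=H^j(N/p^k)$. The group $H$ acts trivially on $p^cM$, so $p^4$ kills $H^*(Q(p^cM))$ by Step 2, \eqref{Qtensor} and \eqref{uct}. Also $p^c$ kills $Q(M/p^cM)$. Thus $p^{c+4}$ kills $H^*(Q(M))$. The spectral sequence
\[
H^i\big(Q(H^j(N/p^k))\big)\Longrightarrow H^{i+j}(Q(N)/p^k),\qquad0\le i\le d,
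\]
shows that $p^e$ kills $H^*(Q(N)/p^{e+1})$. Now apply Lemma \ref{approx}.

\textit{Step 4. Equivariance.} Define $\Psi$ in the same way as $\Phi$, with $C(H,\Z_p)$ in place of $E$. Left translation makes $H$ act on $\Phi(N)$ and on $\Psi(N)$, and we have equivariant maps
\[
\Phi(N)\xrightarrow{\ \rho\ }\Psi(N)\xleftarrow{\ \iota\ }N,
\]
where $\rho$ is restriction to $H$ and $\iota(m)$ is the function $x\mapsto x^{-1}m$. The map $\iota$ is a quasi-isomorphism modulo $p$ by Shapiro's lemma, hence a quasi-isomorphism by Lemma \ref{approx}. Since $\ev\circ\iota=\mathrm{id}$, the map $\ev\colon\Psi(N)\to N$ is a quasi-isomorphism as well. By Step 3, so is $\rho[1/p]$. Therefore $N[1/p]\simeq\Phi(N)[1/p]$ as solid representations, by (S1).

Finally, $H$ acts trivially on $\Phi(N)/p^2$. So for $v$ in any term of $\Phi(N)[1/p]$, the orbit map
\[
h_1^{x_1}\cdots h_d^{x_d}v=\sum_{\nu\in\mathbb N^d}\binom{x_1}{\nu_1}\cdots\binom{x_d}{\nu_d}(h_1-1)^{\nu_1}\cdots(h_d-1)^{\nu_d}v
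\]
is a convergent power series in $x\in\Z_p^d$. We conclude by (S2).
\end{proof}

\section{Automorphisms close to the identity}\label{sRigidity}

This section proves the geometric input to the main theorem.

\begin{Theo}\label{rigidity}
Let $X$ be a qcqs rigid space over $K$ with a continuous action of a compact $p$-adic Lie group $H$. Then some open subgroup of $H$ acts almost trivially on $H^*_v(X,\Ob)$.
\end{Theo}

\subsection{A homotopy on the circle}

Fix a compatible system $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in K^\flat$ of primitive roots of unity, and put
\[
u=1+(\varepsilon-1)^{p+1}\in\OKb^\times,\qquad\delta=u^\sharp-1\in\OK .
\]
If $x\in K^\flat$ satisfies $|x-1|<1$, and $j\neq0$ lies in $\Z[1/p]$ or in $\Z_p$, then
\[
|x^j-1|=|x-1|^{p^{v_p(j)}}.
\]
This has two consequences. First, $u\notin\varepsilon^{\Z_p}$, as $p+1$ is not a power of $p$; in other words $\delta\ne0$. Second,
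\[
q_j:=\frac{u^j-1}{\varepsilon^j-1}\in\OKb\qquad\text{for all }j\in\Z[1/p]\smallsetminus\{0\}.
\]
We also put $q_0=0$.

Let $\T=\Spa K\langle T^{\pm1}\rangle$ and $\T_\infty=\Spa K\langle T^{\pm1/p^\infty}\rangle$. Let $t=(T,T^{1/p},\dots)$ be the coordinate of the tilt of $\T_\infty$, and let $\gamma$ be the automorphism of $\T_\infty$ over $\T$ with $\gamma^*t=\varepsilon t$. For a $v$-sheaf $Y$, let $e_1,e_u\colon Y\to Y\times\T_\infty$ be the sections $t=1$ and $t=u$. They lie over the points $T=1$ and $T=1+\delta$ of $\T$.

\begin{lemma}\label{circle}
Let $Y$ be a qcqs rigid space. There is a morphism of almost $\OKb$-modules
\[
\sigma\colon H^*_v(Y\times\T_\infty,\Ob)\to H^*_v(Y,\Ob)\qquad\text{with}\qquad e_u^*-e_1^*=\sigma\circ(\gamma^*-1).
\]
\end{lemma}

\begin{proof}
If $S$ is affinoid perfectoid, then so is $S\times\T_\infty$, and $\Ob(S\times\T_\infty)$ is the $\varpi$-adic completion of $\bigoplus_{j\in\Z[1/p]}\Ob(S)\,t^j$. Define
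\[
\sigma\colon\Ob(S\times\T_\infty)\to\Ob(S),\qquad\sum_jf_jt^j\longmapsto\sum_jq_jf_j .
\]
This is functorial in $S$. Both $e_u^*-e_1^*$ and $\sigma\circ(\gamma^*-1)$ send $\sum f_jt^j$ to $\sum(u^j-1)f_j$. Now choose a hypercover $S_\bullet\to Y$ by affinoid perfectoids, and apply \eqref{hyper} to it and to $S_\bullet\times\T_\infty\to Y\times\T_\infty$.
\end{proof}

\subsection{Joining an automorphism to the identity}

\begin{proposition}\label{affinoid}
Let $X=\Spa A$ be an affinoid over $K$, let $A_0\subset A$ be an open bounded $\OK$-subalgebra, and let $h$ be a $K$-automorphism of $X$ with $(h^*-1)A_0\subset p^2\delta A_0$. Then $h$ acts almost trivially on $H^*_v(X,\Ob)$.
\end{proposition}

\begin{proof}
Following \cite{Poo}, for $f\in A$ put
\[
\alpha(f)=\sum_{m\ge0}\binom{(T-1)/\delta}{m}(h^*-1)^mf .
\]
For $f\in A_0$ the $m$-th term lies in $\frac{p^{2m}}{m!}A_0[T]\subset p^mA_0[T]$. So $\alpha$ is a bounded $K$-linear map $A\to A\langle T\rangle$. Its value at $T=1+n\delta$ is the ring homomorphism $(h^*)^n$, for every integer $n\ge0$. Hence $\alpha(fg)-\alpha(f)\alpha(g)$ vanishes at the points $1+p^i\delta$. These accumulate at $1$, so this power series is zero. Thus $\alpha$ is a homomorphism, and it defines a map
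\[
a\colon X\times\T_\infty\longrightarrow X\times\T\longrightarrow X
\]
with $a\circ e_1=\mathrm{id}$, $a\circ e_u=h$ and $a\circ\gamma=a$. By Lemma \ref{circle}, on the almost module $H^*_v(X,\Ob)$ we have
\[
h^*-1=(e_u^*-e_1^*)\circ a^*=\sigma\circ(\gamma^*-1)\circ a^*=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
We may assume that $X$ is reduced, as this does not change its diamond. The action of $H$ on $|X|$ is continuous, so every quasi-compact open subspace has an open stabilizer.

Suppose first that $X=\Spa A$. The orbit maps of $H$ in $A$ are continuous. Indeed, pull a function back along $\underline H\times S\to X$, where $S\to X$ is an affinoid perfectoid cover. The result lies in $C(H,\Oh(S))$, which gives continuity for the spectral norm, and this norm defines the topology of $A$ \cite[6.2.4/1]{BGR}. Choose a surjection $K\langle x_1,\dots,x_m\rangle\to A$, and let $A_0$ be the image of $\OK\langle x_1,\dots,x_m\rangle$. For $h$ in an open subgroup we have $h^*x_i-x_i\in p^2\delta A_0$ for all $i$, and hence $(h^*-1)A_0\subset p^2\delta A_0$. So Proposition \ref{affinoid} applies.

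Next, suppose that the theorem holds for quasi-compact open subspaces $Y_1$, $Y_2$ and $Y_1\cap Y_2$. By Mayer--Vietoris and d\'evissage, $(h-1)^2$ is almost zero on $H^*_v(Y_1\cup Y_2,\Ob)$ for $h$ in an open subgroup. We are in characteristic $p$, so $h^p-1=(h-1)^p$ is almost zero too, and the theorem holds for $Y_1\cup Y_2$. Induction on the number of affinoids in a cover now gives the theorem, first for separated $X$ and then in general.
\end{proof}

\section{Locally analytic vectors in equivariant towers}\label{sTowers}

We now come to the main theorem, in its complete form.

\begin{Theo}\label{main}
Let $G,H$ be compact $p$-adic Lie groups, $X$ a qcqs rigid space over $K$ with a continuous action of $H$, and $\widetilde X\to X$ an $H$-equivariant pro\'etale $G$-torsor. Let $\B$ be $\Oh$, or $\B_I$ for a compact interval $I\subset(0,\infty)$ with rational endpoints.
\begin{enumerate}
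\item $R\Gamma_v(\widetilde X,\B)$ is naturally a solid representation of $G\times H$.
\item If $V$ is a locally analytic Banach representation of $G$, then $R\Gamma(G,V\otimes R\Gamma_v(\widetilde X,\B))$ is a locally analytic representation of $H$.
\item $R\Gamma_v(\widetilde X,\B)^{RG\la}$ is a locally analytic representation of $H$, and the natural map
\[
R\Gamma_v(\widetilde X,\B)^{R(G\times H)\la}\longrightarrow R\Gamma_v(\widetilde X,\B)^{RG\la}
\]
is an equivalence.
\end{enumerate}
\end{Theo}

Part (3) follows from part (2). Indeed, by (S3) the $H$-representation $R\Gamma_v(\widetilde X,\B)^{RG\la}$ is a colimit of representations as in (2). It is thus locally analytic by (S2), and the last formula of (S3) gives the equivalence. It remains to prove (1) and (2).

\subsection{A complex of Banach representations}

Put $\Pi=G\times H$. A qcqs $v$-sheaf with an action of $\underline\Pi$ is covered by an affinoid perfectoid $S$, and hence equivariantly by the affinoid perfectoid $\underline\Pi\times S$. Since $\widetilde X$ is qcqs, the usual inductive construction gives a $\Pi$-equivariant hypercover $S_\bullet\to\widetilde X$ by affinoid perfectoids. We fix one.

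The condensed structure on $R\Gamma_v(\widetilde X,\B)$ is given by $\Sigma\mapsto R\Gamma_v(\widetilde X\times\underline\Sigma,\B)$, and the condensed group $\Pi$ acts by functoriality. By descent and Lemma \ref{lattice}, this object is represented by
\[
\B(S_\bullet)=\A(S_\bullet)[1/p].
\]
The action of $\Pi$ on each lattice $\A(S_i)$ is continuous, by Lemma \ref{lattice}(2). So $\B(S_\bullet)$ is a complex of Banach representations of $\Pi$, which proves (1). This is the solid structure used in \cite[\S3.1]{DRC}, which is likewise obtained by descent from the Banach spaces $\B(S)$.

\subsection{Reduction modulo powers of \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem \ref{main}(2)]
\textit{Step 1. Trivializing the coefficients.} Choose a $G$-stable open bounded lattice $V^\circ\subset V$ and an open uniform subgroup $G_1\subset G$. Locally analytic orbit maps are Lipschitz, so the operators $p^{-m}(g-1)$, for $m\ge0$ and $g\in G_1^{p^m}$, are pointwise bounded on $V$. By the Banach--Steinhaus theorem they are uniformly bounded. Hence an open normal subgroup $G_0\subset G$ acts trivially on $V^\circ/p$.

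As $[G:G_0]$ is invertible in $\Q_p$, the functor $R\Gamma(G,-)$ is an $H$-equivariant retract of $R\Gamma(G_0,-)$. Moreover $X$ and its diamond have the same finite \'etale covers \cite[Lemma 15.6]{Sch}, so $\widetilde X/G_0$ is a qcqs rigid space with a continuous action of $H$. Replacing $(G,X)$ by $(G_0,\widetilde X/G_0)$, we may assume that $G$ acts trivially on $V^\circ/p$.

\textit{Step 2. The complex modulo $p$.} Consider the total complexes of continuous cochains
\[
N=\Tot C\big(G^\bullet,V^\circ\widehat\otimes\A(S_\bullet)\big),\qquad D=\Tot C\big(G^\bullet,\Ob(S_\bullet)\big).
\]
The first is a complex of lattices with a continuous $L$-linear action of $H$. By (S1), $N[1/p]$ represents $R\Gamma(G,V\otimes R\Gamma_v(\widetilde X,\B))$.

The second is the complex of torsion-free $\OKb$-modules $\Tot\Ob(S_\bullet\times\underline G^\bullet)$. Now $\widetilde X\times\underline G^\bullet$ is the \v Cech nerve of $\widetilde X\to X$, and $S_\bullet\times\underline G^j$ is a hypercover of its $j$-th term. By \eqref{hyper} and descent, $H^*(D)$ is therefore $H$-equivariantly almost isomorphic to $H^*_v(X,\Ob)$.

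Since $G$ acts trivially on $V^\circ/p$, Lemma \ref{lattice} gives an $H$-equivariant isomorphism of complexes
\begin{equation}\label{modp}
N/p=D\otimes_{\OKb}\big(L/p\otimes_{\F_p}V^\circ/p\big),
\end{equation}
where $H$ acts on the right-hand side only through $D$.

\textit{Step 3. Applying the criterion.} By Theorem \ref{rigidity}, an open subgroup $H_1\subset H$ acts almost trivially on $H^*(D)$. Let $h\in H_1$ and $k\ge1$. By \eqref{modp} and \eqref{uct}, $(h-1)^2$ is almost zero on $H^*(N/p)$. By d\'evissage, $(h-1)^{2k}$ is almost zero on $H^*(N/p^k)$. In the ring $\Z[h]$ we have
\[
h^{p^{3k}}-1\in(p,h-1)^{3k}\subset\big(p^k,(h-1)^{2k}\big).
\]
So $h^{p^{3k}}-1$ is almost zero on the $L$-module $H^*(N/p^k)$, and is therefore killed by $p^c$, with $c$ as in \S\ref{ssPeriod}. Thus an open subgroup of $H$ acts trivially on $p^cH^*(N/p^k)$. Since $c$ does not depend on $k$, Proposition \ref{criterion} shows that $N[1/p]$ is locally analytic.
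\end{proof}

\section{Application to local Shimura varieties}\label{sShimura}

We finish by deducing the independence of locally analytic vectors, in the same way as \cite[\S6.1]{DRC}. Let $(\mathbf G,b,\mu)$ be a local Shimura datum, and let $\mathcal M_\infty$ be its local Shimura variety at infinite level \cite[Lectures 23--24]{SW}, over a complete algebraically closed field $K$. It carries commuting actions of $G=\mathbf G(\Q_p)$ and of the automorphism group $\widetilde G_b$ of the $\mathbf G$-bundle attached to $b$. When $b$ is basic, $\widetilde G_b$ is a $p$-adic Lie group $G_b$. Over a qcqs open subspace, locally analytic vectors are taken for any compact open subgroup which stabilizes it.

\begin{Coro}\label{shimura}
Let $U\subset\mathcal M_\infty$ be a qcqs open subspace and let $\B$ be $\Oh$ or $\B_I$.
\begin{enumerate}
\item For every $p$-adic Lie group $H\subset\widetilde G_b$, both $R\Gamma_v(U,\B)^{RG\la}$ and $\B(U)^{G\la}$ are $H$-locally analytic.
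\item If $b$ is basic, the natural maps
\[
R\Gamma_v(U,\B)^{RG\la}\longleftarrow R\Gamma_v(U,\B)^{R(G\times G_b)\la}\longrightarrow R\Gamma_v(U,\B)^{RG_b\la}
\]
are equivalences. In particular $\B(U)^{G\la}=\B(U)^{G_b\la}$ inside $\B(U)$.
\end{enumerate}
\end{Coro}

\begin{proof}
Choose compact open subgroups $G_0\subset G$ and $H_0\subset H$ which stabilize $U$. Then $X=U/G_0$ is a qcqs open subspace of the smooth rigid space $\mathcal M_\infty/G_0$. The diamond functor is fully faithful on smooth rigid spaces over $K$ \cite[Proposition 10.2.3]{SW}, so $H_0$ acts continuously on $X$. Theorem \ref{main}, applied to $U\to X$, gives (1) for the complex, and (S2) gives it for its $H^0$.

If $b$ is basic, then $\mathcal M_\infty$ is also the space at infinite level of the dual datum, with the roles of $G$ and $G_b$ exchanged \cite[Corollary 23.3.2]{SW}. So Theorem \ref{main}(3) applies to both towers, which gives (2).
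\end{proof}

\end{document}
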